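\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Generalized Scaling Textures and Baryon Asymmetry at Arbitrary Flavor Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two minimal seesaw textures suggested by generalized scaling, the baryon asymmetry of the Universe (BAU) has been estimated to follow $\sin^2\theta_{13}\sin(2\delta-\phi)$, where $\delta$ and $\phi$ are the Dirac and Majorana phases. We replace this estimate by an exact consequence of the density matrix equation of leptogenesis. For any decoherence rate, the two-flavor equation is reduced to one-flavor efficiencies integrated against a positive weight. For a thermal initial abundance, this fixes the sign of the flavor correction and bounds its relative size, uniformly in the heavy neutrino mass and in the washout strength. In the two textures, BAU is then a positive multiple of $\mp\sin^2\theta_{13}[\sin(2\delta-\phi)+\chi\sin\delta]$, with $|\chi|<1.4$ throughout the present $3\sigma$ ranges. The sign of $\chi$ is that of $2P_\tau-1$, where $P_\tau$ is the $\tau$ branching ratio of the decaying neutrino. If the scaling relation between $\phi$ and $\delta$ is imposed and $180^\circ<\delta\le225^\circ$, one texture yields matter and the other antimatter at every decoherence rate.
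\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The latest JUNO data \cite{JUNO} and the global fits that include them \cite{NuFIT,Valencia} favor the normal ordering of neutrino masses, with best-fit values of the Dirac phase $\delta$ between $194^\circ$ and $211^\circ$. It is therefore timely to ask what $\delta$ implies for the baryon asymmetry of the Universe (BAU) created by leptogenesis \cite{FY}. The question can be answered in the seesaw model with two heavy neutrinos $N_{1,2}$ \cite{FGY}, because one zero in the Yukawa matrix suffices to express all couplings through low-energy parameters and the masses $M_{1,2}$.

Such a zero is suggested by generalized scaling \cite{Yasue}, an extension of the scaling ansatz \cite{Scaling}. The ratios $M_{\alpha\tau}/M_{\alpha\mu}$ of flavor neutrino masses are there fixed by $\theta_{23}$ and by an angle $\theta_{SC}$ obeying
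\begin{equation}
\sin^2\theta_{SC}=\frac{c_{23}^2(M_{\mu\tau}+t_{23}M_{\mu\mu})}{(1-t_{23}^2)M_{\mu\tau}+t_{23}M_{\mu\mu}},
\label{eq:SC}
\end{equation}
where $s_{ij}$, $c_{ij}$ and $t_{ij}$ are the sine, cosine and tangent of $\theta_{ij}$. Yasu\`e \cite{Yasue} found two textures, called $a_1=0$ and $b_1=0$, in which $\theta_{13}$ and BAU both arise from the breaking of scaling. His main result for the baryon-to-photon ratio is
\begin{equation}
\eta_B\propto\xi_BM_1\sin^2\theta_{13}\sin(2\delta-\phi),
\label{eq:old}
\end{equation}
where $\phi$ is the Majorana phase and $\xi_B=1$ ($-1$) for $a_1=0$ ($b_1=0$). It was derived at leading order in the breaking and without flavor effects, and was compared numerically with a two-flavor fit formula.

The link between the unflavored asymmetry and low-energy phases in one-zero textures is also known from Refs.~\cite{King,IR}, and the fully flavored limit is treated in Refs.~\cite{Abada,AKR,King13}. Neither limit is reliable at the required $M_1\sim10^{11}$ GeV, where inverse decays are as fast as $\tau$ Yukawa interactions \cite{Zeno}. One then needs the density matrix equation \cite{DSR,BDJM}. References \cite{MPPT,GMP} split its solution into a one-flavor term and a decoherence term, which they study by approximations and numerically. In particular, Ref.~\cite{GMP} shows that $\eta_B$ can change sign between the two limits, so that a sign cannot be inferred by interpolation. For one-zero textures with restricted phases, the equation has recently been integrated numerically \cite{WZ}. We know of no earlier sign rule or bound for these textures that has been proved across the transition.

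In this article, we prove such a result without expanding in $\theta_{13}$, in $m_2/m_3$ or in the decoherence rate. Section \ref{sec:textures} gives the exact CP-odd invariants of the textures. In Sec.~\ref{sec:lepto}, the density matrix equation is reduced to a system with positive transition rates. Section \ref{sec:bound} bounds the flavor correction. The kinetic results of these two sections hold for any Yukawa couplings. In Sec.~\ref{sec:numbers}, we insert the oscillation data and reach our main result, Eqs.~(\ref{eq:main}) and (\ref{eq:mainbounds}). Section \ref{sec:summary} collects the conclusions and their limitations.

\section{Seesaw Textures}\label{sec:textures}

Since the sign of BAU matters, we fix the Lagrangian,
\begin{equation}
-\mathcal L=Y_{\alpha i}\bar\ell_\alpha\tilde\Phi N_i+\tfrac12M_i\overline{N_i^c}N_i+{\rm h.c.},
\qquad vY=i\left(\sqrt{M_1}\,a^*,\ \sqrt{M_2}\,b^*\right),
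\label{eq:L}
\end{equation}
where $v\simeq174$ GeV and $a,b$ are vectors in flavor space. The light masses are $(0,m_2,m_3)$. The mixing matrix is $U\,{\rm diag}(1,1,e^{i\phi/2})$, with $U$ in the standard parametrization, $U_{e3}=s_{13}e^{-i\delta}$. The complex conjugate of $-v^2Y\,{\rm diag}(M_1,M_2)^{-1}Y^T$ is then
\begin{equation}
M_\nu=aa^T+bb^T=m_2u_2u_2^T+m_3u_3u_3^T,\qquad
u_{2\alpha}=U^*_{\alpha2},\quad u_{3\alpha}=e^{-i\phi/2}U^*_{\alpha3}.
\label{eq:Mnu}
\end{equation}
The $a_1=0$ texture of Ref.~\cite{Yasue} is
\begin{equation}
a=(0,\ a_2,\ a_2/t_{23}+\delta a_3)^T,\qquad b=(b_1,\ b_2,\ -t_{23}b_2+\delta b_3)^T,
\end{equation}
and the $b_1=0$ texture follows from $a\leftrightarrow b$. We allow breaking terms $\delta a_3$ and $\delta b_3$ of any size, so that only the zero is assumed.

Let us define
\begin{equation}
\psi=2\delta-\phi,\qquad r=\frac{m_2}{m_3},\qquad q=\frac{s_{12}^2c_{13}^2}{s_{13}^2},\qquad t=\tan\vartheta=\frac{s_{13}}{t_{12}},
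\end{equation}
together with $x=u_{2e}=s_{12}c_{13}$ and $y=u_{3e}=s_{13}e^{i\psi/2}$. The data give $rq>1$, so that $M_{ee}=m_2x^2+m_3y^2\neq0$. If $a_1=0$, the first column of Eq.~(\ref{eq:Mnu}) determines $b$, and the remainder determines $a$. Up to irrelevant signs, $(a,b)=(A,B)$ with
\begin{equation}
A=\sqrt{m_2m_3}\,\frac{xu_3-yu_2}{\sqrt{M_{ee}}},\qquad
B=\frac{m_2xu_2+m_3yu_3}{\sqrt{M_{ee}}},
\end{equation}
which is equivalent to the reconstruction in Ref.~\cite{IR}. If $b_1=0$, we have $(a,b)=(B,A)$.

The decay asymmetries will involve
\begin{equation}
J_\alpha={\rm Im}\left[A_\alpha^*B_\alpha\left(A^\dagger B+\zeta B^\dagger A\right)\right],
\end{equation}
where $\zeta$ is a real function of $M_2/M_1$. To evaluate it, put $\sigma^2=x^2+|y|^2=s_{12}^2/\cos^2\vartheta$ and use the orthonormal vectors $\hat e=(xu_2+y^*u_3)/\sigma$ and $\hat n=(xu_3-yu_2)/\sigma$. Then $A\propto\hat n$ and $\sigma\sqrt{M_{ee}}\,B=M_{ee}\hat e+w\hat n$, where $w=x(m_3y-m_2y^*)$. Hence
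\begin{equation}
J_\alpha=\frac{m_2m_3}{|M_{ee}|^2}\,{\rm Im}\left[(w+\zeta w^*)\left(w|\hat n_\alpha|^2+M_{ee}\hat n_\alpha^*\hat e_\alpha\right)\right].
\label{eq:J1}
\end{equation}
Unitarity gives $\sigma\hat e_\tau=-U_{e1}U_{\tau1}^*$ and $\sigma\hat n_\tau=-e^{-i\phi/2}U_{\mu1}$. It follows that
\begin{equation}
|\hat n_\tau|^2=\frac{1+d}{2},\qquad
y\,\hat n_\tau^*\hat e_\tau=-\frac{xt}{2}\left(X+i\sin2\theta_{23}\sin\delta\right),
\end{equation}
where
\begin{align}
d&=\cos2\vartheta\cos2\theta_{23}+\sin2\vartheta\sin2\theta_{23}\cos\delta,\nonumber\\
X&=\cos2\vartheta\sin2\theta_{23}\cos\delta-\sin2\vartheta\cos2\theta_{23}.
\label{eq:dX}
\end{align}
Direct multiplication yields ${\rm Im}\,w^2=x^2s_{13}^2(m_3^2-m_2^2)\sin\psi$ and
\begin{align}
(w+\zeta w^*)M_{ee}&=xy\,m_3^2s_{13}^2\left[1-re^{-i\psi}+\zeta(e^{-i\psi}-r)\right](rq+e^{i\psi})\nonumber\\
&=xy\,s_{13}^2(m_3^2-m_2^2)\,\frac{g+ih\sin\psi}{2t},
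\end{align}
with
\begin{align}
g&=2t\left[(1+\zeta)\frac{rq+1}{1+r}\cos^2\frac\psi2+(1-\zeta)\frac{rq-1}{1-r}\sin^2\frac\psi2\right],\nonumber\\
h&=2t\,\frac{1+r^2q-\zeta r(1+q)}{1-r^2}.
\label{eq:gh}
\end{align}
Substituting these into Eq.~(\ref{eq:J1}), we obtain
\begin{align}
\sum_\alpha J_\alpha&=J_0\sin\psi,\qquad
J_0=\frac{m_2m_3(m_3^2-m_2^2)s_{12}^2c_{13}^2s_{13}^2}{|M_{ee}|^2},\nonumber\\
J_\tau&=J_0\left[\frac{1+d}{2}\sin\psi-\frac14\left(hX\sin\psi+g\sin2\theta_{23}\sin\delta\right)\right].
\label{eq:J}
\end{align}
The $\tau$ branching ratio of $N_1$ is $P_\tau=|a_\tau|^2/a^\dagger a$. We write $d_1=2P_\tau-1$, so that
\begin{equation}
d_1=d\quad(a_1=0),\qquad
d_1=\frac{2|M_{e\tau}|^2}{(M_\nu M_\nu^\dagger)_{ee}}-1\quad(b_1=0).
\label{eq:d1}
\end{equation}

The scaling relation between $\phi$ and $\delta$ can also be made exact. A real $\theta_{SC}$ in Eq.~(\ref{eq:SC}) requires a real $M_{\mu\tau}/M_{\mu\mu}$. Since $t_{23}M_{\mu\tau}-M_{\mu\mu}=-m_2c_{12}U_{\mu2}^*/c_{23}$, the ratio $M_{\mu\mu}/U_{\mu2}^*$ must be real. This reads $\sin(\phi+\beta)=\mu\sin\beta$, where $\beta=\arg U_{\mu2}^*$ and $\mu=r|U_{\mu2}|^2/(s_{23}^2c_{13}^2)$. The branch through $\phi=0$ is
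\begin{equation}
\phi=\arcsin(\mu\sin\beta)-\beta,\qquad
\sin\beta=\frac{s_{12}s_{23}s_{13}}{|U_{\mu2}|}\sin\delta.
\label{eq:phi}
\end{equation}
For small $s_{13}$ and $r$, it reduces to $\tan\phi\approx-t_{23}t_{12}s_{13}\sin\delta$ of Ref.~\cite{Yasue}. The reality of $M_{\mu\tau}/M_{\mu\mu}$ is not invariant under a rephasing of $\ell_\tau$. We therefore treat Eq.~(\ref{eq:phi}) as an optional assumption, and keep $\phi$ free unless stated otherwise.

\section{CP Violation and Leptogenesis}\label{sec:lepto}

We use the standard density matrix description \cite{BDJM,GMP}, which consists of the following ingredients.
\begin{enumerate}
\item Only $N_1$ generates an asymmetry, as in Ref.~\cite{Yasue}. This holds if the temperature always stays well below $M_2$.

\item With $z=M_1/T$, the abundance $N$ of $N_1$ and the $B-L$ matrix $\rho$ obey
\begin{align}
\frac{dN}{dz}&=-S,\qquad S=D(N-N_{\rm eq}),\nonumber\\
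\frac{d\rho}{dz}&=S\hat\varepsilon-\frac W2\{P,\rho\}-\sum_{\alpha=\mu,\tau}\Gamma_\alpha[Q_\alpha,[Q_\alpha,\rho]],\qquad\rho(0)=0.
\label{eq:DME}
\end{align}
Here $Q_\alpha$ projects on flavor $\alpha$, and $P=\hat y\hat y^\dagger$, where $\hat y$ is the normalized first column of $Y$. At a late time $z_f$, $\eta_B=c_B{\rm Tr}\rho(z_f)$ with $c_B\simeq0.01$. None of our bounds on the flavor correction depends on $z_f$.

\item In terms of modified Bessel functions $\mathcal K_n(z)$,
\begin{equation}
N_{\rm eq}=\tfrac12z^2\mathcal K_2\le1,\qquad D=Kz\frac{\mathcal K_1}{\mathcal K_2},\qquad W=\tfrac12DN_{\rm eq}=\tfrac14Kz^3\mathcal K_1,
\label{eq:rates}
\end{equation}
where $K\simeq a^\dagger a/(1.1\ {\rm meV})$. The decoherence rates are $\Gamma_\tau\simeq6\times10^{11}\,{\rm GeV}/M_1$ and $\Gamma_\mu\simeq2\times10^9\,{\rm GeV}/M_1$. For $a_1=0$ we keep both. Otherwise we set $\Gamma_\mu=0$, as is appropriate for $M_1\gg10^9$ GeV.

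\item The asymmetry matrix has the form $\hat\varepsilon=\hat yj^\dagger+j\hat y^\dagger$ for a vector $j$. Its diagonal entries, Eq.~(32) of Ref.~\cite{BDJM}, become
\begin{equation}
\varepsilon_\alpha=-\frac{3M_1L}{16\pi v^2a^\dagger a}\,{\rm Im}\left[a_\alpha^*b_\alpha\left(a^\dagger b+\zeta b^\dagger a\right)\right]
=-\xi_B\varepsilon_0\frac{J_\alpha}{J_0},\qquad
\varepsilon_0=\frac{3M_1LJ_0}{16\pi v^2a^\dagger a}.
\label{eq:eps}
\end{equation}
With $x_N=M_2^2/M_1^2$, the loop factors are
\begin{equation}
L=\frac{2x_N}{3}\left[(1+x_N)\ln\frac{1+x_N}{x_N}-\frac{2-x_N}{1-x_N}\right],\qquad
\zeta=\frac{2\sqrt{x_N}}{3(x_N-1)L},
\end{equation}
so that $L\simeq1$ and $\zeta\simeq2M_1/(3M_2)$ for hierarchical masses.
\end{enumerate}

Let $\perp$ denote the direction of the projection of $\hat y$ on the $e$-$\mu$ plane. The $(\tau,\perp)$ block of Eq.~(\ref{eq:DME}) is closed. The third diagonal entry of $\rho$ has neither source nor washout and stays zero. This remains true with $\Gamma_\mu\ne0$ when $a_1=0$, since $\perp$ is then the muon flavor. On the block,
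\begin{equation}
\frac{d\rho}{dz}=S\hat\varepsilon-\mathcal C\rho,\qquad
\mathcal C\rho=\frac W2\{P,\rho\}+\Gamma\rho^{\rm off},
\end{equation}
where $\Gamma=\Gamma_\tau+\Gamma_\mu$ and $\rho^{\rm off}$ is the off-diagonal part. We choose phases such that $\hat y=(\sqrt{P_\tau},\sqrt{P_\perp})^T$, assume $p=P_\tau P_\perp=(1-d_1^2)/4>0$, and define
\begin{equation}
\varepsilon=\varepsilon_\tau+\varepsilon_\perp,\qquad
\tilde\varepsilon=d_1\left(\frac{\varepsilon_\perp}{P_\perp}-\frac{\varepsilon_\tau}{P_\tau}\right)=\frac{d_1}{p}(P_\tau\varepsilon-\varepsilon_\tau),
\label{eq:tilde}
\end{equation}
where $\varepsilon_\perp=\varepsilon_e+\varepsilon_\mu$.

The entries of $\rho$ have no definite sign, so we study the adjoint equation instead. Let $G(z)$ solve $dG/dz=\mathcal CG$ with $G(z_f)=1$. Since $\mathcal C$ is symmetric for the trace inner product, $d\,{\rm Tr}(G\rho)/dz=S\,{\rm Tr}(G\hat\varepsilon)$, and
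\begin{equation}
{\rm Tr}\rho(z_f)=\int_0^{z_f}S\,{\rm Tr}(G\hat\varepsilon)\,dz.
\label{eq:dual}
\end{equation}
The matrix $G$ is real and symmetric. It can be written uniquely as
\begin{equation}
G={\rm diag}(k_\tau,k_\perp)+c\,(1-P).
\label{eq:G}
\end{equation}
The last term annihilates $\hat y$, so that ${\rm Tr}(G\hat\varepsilon)=k_\tau\varepsilon_\tau+k_\perp\varepsilon_\perp$. With $k=P_\tau k_\tau+P_\perp k_\perp$, one finds entry by entry that
\begin{align}
\{P,G\}&={\rm diag}(k_\tau+k,\ k_\perp+k)-(k_\tau+k_\perp)(1-P),\nonumber\\
G^{\rm off}&=c\,(1-P)-c\,{\rm diag}(P_\perp,P_\tau).
\end{align}
The adjoint equation is thus solved by $k_\tau=k-P_\perp d_1l$ and $k_\perp=k+P_\tau d_1l$, where
\begin{align}
-\frac{dk}{dz}&=-Wk+2p\Gamma c,\nonumber\\
-\frac{dl}{dz}&=-\frac W2l+\Gamma c,\label{eq:system}\\
-\frac{dc}{dz}&=-\Gamma c+Wk+\frac W2d_1^2l,\nonumber
\end{align}
and $(k,l,c)=(1,0,0)$ at $z_f$. In these variables, ${\rm Tr}(G\hat\varepsilon)=k\varepsilon+pl\tilde\varepsilon$.

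All off-diagonal coefficients in Eq.~(\ref{eq:system}) are nonnegative. After the diagonal terms are absorbed in integrating factors, every term of the iterative solution is nonnegative. Hence $k,l,c\ge0$ for $z\le z_f$, and $c>0$ for $z<z_f$ if $W>0$. Moreover, $d(k+d_1^2l+c)/dz=2p\Gamma c$. The weight $\nu=2p\Gamma c$ therefore satisfies
\begin{equation}
\nu(z)\ge0,\qquad\int_0^{z_f}\nu\,dz\le1.
\label{eq:nu}
\end{equation}

With $\Omega(z)=\int_0^zW\,dz'$, the first two lines of Eq.~(\ref{eq:system}) integrate to
\begin{align}
k(z)&=e^{\Omega(z)-\Omega(z_f)}+\int_z^{z_f}\nu(z')e^{\Omega(z)-\Omega(z')}dz',\nonumber\\
p\,l(z)&=\frac12\int_z^{z_f}\nu(z')e^{[\Omega(z)-\Omega(z')]/2}dz'.
\end{align}
We insert these in Eq.~(\ref{eq:dual}) and exchange the integrations. In terms of the one-flavor efficiency \cite{BDP} with the washout multiplied by $\gamma$,
\begin{equation}
n_\gamma(z)=\int_0^zS(z')\,e^{-\gamma[\Omega(z)-\Omega(z')]}dz',
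\end{equation}
we arrive at
\begin{equation}
{\rm Tr}\rho(z_f)=\varepsilon\,n_1(z_f)+\int_0^{z_f}\nu(z)\left[\varepsilon\,n_1(z)+\frac{\tilde\varepsilon}{2}\,n_{1/2}(z)\right]dz.
\label{eq:exact}
\end{equation}
Equations (\ref{eq:nu}) and (\ref{eq:exact}) hold for arbitrary nonnegative functions $W(z)$ and $\Gamma(z)$, and for any source $S(z)$. The halved washout is familiar from Ref.~\cite{BDJM}, and the factor $1-2P_\tau$ from the approximate treatments of Refs.~\cite{MPPT,GMP}. What is added here is that all dependence on decoherence resides in one positive weight, common to both terms.

\section{Bounds on Flavor Effects}\label{sec:bound}

We now take the rates of Eq.~(\ref{eq:rates}) and a thermal initial abundance, $N(0)=1$. To compare the two terms under the integral in Eq.~(\ref{eq:exact}), we show that
\begin{equation}
0<n_1(z)\le n_{1/2}(z)\le4\,n_1(z)\qquad\text{for all }K>0,\ z>0.
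\label{eq:four}
\end{equation}
The proof has four steps.
\begin{enumerate}
\item \emph{Lower bound on the source.} Let $\Delta=N-N_{\rm eq}$. Equation (\ref{eq:rates}) gives $-N_{\rm eq}'=DN_{\rm eq}/(Kz)=2W/(Kz)$, so that
\begin{equation}
\left(\frac{\Delta}{N_{\rm eq}}\right)'=\frac{D}{Kz}\left(1+\frac{\Delta}{N_{\rm eq}}\right)-D\frac{\Delta}{N_{\rm eq}},\qquad\Delta(0)=0.
\end{equation}
Thus $\Delta\ge0$. Replacing the first bracket on the right by 1 and integrating, we find $\Delta/N_{\rm eq}\ge(1-e^{-\int_0^zD})/(Kz)$. Since $D\ge2W$,
\begin{equation}
S(z)\ge\frac{2W}{Kz}\left(1-e^{-2\Omega(z)}\right)>0.
\label{eq:Slow}
\end{equation}
This proves the first two inequalities in Eq.~(\ref{eq:four}).

\item \emph{Upper bound on the early source.} Fix $z$, and write $\Omega=\Omega(z)$ and $s=\Omega-\Omega(z')$. Then
\begin{equation}
4n_1-n_{1/2}=\int_0^zS(z')f(s)\,dz',\qquad f(s)=4e^{-s}-e^{-s/2}.
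\end{equation}
The function $f$ is positive below $s_0=\ln16$ and negative above it, so we may assume $\Omega>s_0$. On the interval $0\le z'\le z_0$ where $s\ge s_0$, we have $d|f|/dz'\le W|f|/2\le D|f|/4$. We use $S=-N_{\rm eq}'-\Delta'$ and integrate by parts. The boundary terms vanish, leaving
\begin{equation}
\int_0^{z_0}S|f|\,dz'\le\int_0^{z_0}\frac{2W}{Kz'}|f|\,dz'+\frac14\int_0^{z_0}S|f|\,dz'.
\end{equation}
Together with Eq.~(\ref{eq:Slow}), this gives
\begin{equation}
\frac K2(4n_1-n_{1/2})\ge\int_0^{s_0}f\left(1-e^{2s-2\Omega}\right)\frac{ds}{z'}-\frac43\int_{s_0}^\Omega|f|\frac{ds}{z'}.
\label{eq:split}
\end{equation}

\item \emph{Variation of $1/z'$.} Let $F(z)=\Omega(z)/\Omega(\infty)$, $\Pi=zF'=2z^4\mathcal K_1/(3\pi)$ and $R=z\mathcal K_0/\mathcal K_1$. The Bessel recurrences give
\begin{equation}
\Pi'=(3-R)F',\qquad R'=z\left(\mathcal K_0\mathcal K_2/\mathcal K_1^2-1\right)>0,
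\end{equation}
where the inequality is the log-convexity of $\mathcal K_n$ in $n$. Hence $\Pi$ has a single maximum. We claim that $\Pi\ge2F(1-F)$.

The difference of the two sides vanishes at $0$ and $\infty$, and its derivative is $(1+4F-R)F'$. At a negative minimum we would have $F=(R-1)/4$, and therefore $1<R<5$ and $\Pi<(R-1)(5-R)/8$. The tabulated values of $\mathcal K_{0,1}$ give
\begin{center}
\begin{tabular}{c|cccccc}
$z$&1&1.5&2&2.5&5&6\\\hline
$R$&\ 0.699\ &\ 1.156\ &\ 1.629\ &\ 2.109\ &\ 4.563\ &\ 5.554\\
$\Pi$&0.128&0.298&0.475&0.613&0.536&0.370
\end{tabular}
\end{center}
so the minimum would lie in $1<z<6$. On the five intervals of the table, $(R-1)(5-R)/8$ is at most $0.08$, $0.27$, $0.41$, $0.50$ and $0.20$. On the same intervals, $\Pi$ exceeds $0.12$, $0.29$, $0.47$, $0.53$ and $0.36$. No negative minimum exists, and the claim follows.

The claim says that $z^{-1}\sqrt{F/(1-F)}$ is nondecreasing in $z$. Consequently
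\begin{equation}
\frac1{z'}\sqrt{\frac1s-\frac1\Omega}
=\frac1{\sqrt\Omega}\left[\frac1{z'}\sqrt{\frac{F(z')}{1-F(z')}}\right]\sqrt{1+\frac{\Omega(\infty)-\Omega}{s}}
\end{equation}
is nonincreasing in $s$. Replacing it by its value at $s_0$ can only lower the right side of Eq.~(\ref{eq:split}). It thus suffices to prove $I_+\ge\frac43I_-$, where
\begin{equation}
I_+=\int_0^{s_0}\frac{f\,(1-e^{2s-2\Omega})}{\sqrt{1/s-1/\Omega}}\,ds,\qquad
I_-=\int_{s_0}^\Omega\frac{|f|\,ds}{\sqrt{1/s-1/\Omega}}.
\end{equation}

\item \emph{The two integrals.} In $I_+$, we use $(1-s/\Omega)^{-1/2}\ge1+s/(2\Omega)$, then $1+s/(2\Omega)\le3/2$ in the term with the exponential, and $\Omega e^{-2\Omega}\le s_0/256$. This gives
\begin{equation}
I_+\ge\int_0^{s_0}fs^{1/2}ds+\frac1{2\Omega}\left[\int_0^{s_0}fs^{3/2}ds-\frac{3s_0^{3/2}}{256}\int_0^{s_0}fe^{2s}ds\right].
\end{equation}
The first two integrals reduce to ${\rm erf}\sqrt{s_0}=0.98147$ and ${\rm erf}\sqrt{s_0/2}=0.90411$, and equal $1.629$ and $1.447$. The third equals 18, so the subtracted term is $0.974$. Hence $I_+>1.62$.

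In $I_-$, take $1/s$ as the variable. The numerator becomes $s^2|f|$, whose integral is at most $\int_{s_0}^\infty|f|\,ds=1/4$. As a function of $s$ it is log-concave, with maximum $1.44\ldots<1.45$ at $s\simeq5.71$. For height at most $H$ and area at most $V$, the integral is largest when the area is packed against the singular endpoint, where it equals $2\sqrt{HV}$. Hence $\frac43I_-\le\frac43\sqrt{1.45}<1.61$. This completes the proof of Eq.~(\ref{eq:four}).
\end{enumerate}

Put $\mathcal E_0=n_1(z_f)$, which is the usual one-flavor efficiency, and $\mathcal E_1=\int\nu n_1\,dz$. From Eqs.~(\ref{eq:nu}), (\ref{eq:exact}) and (\ref{eq:four}), we conclude that
\begin{equation}
{\rm Tr}\rho(z_f)=\mathcal E_0\,\varepsilon+\mathcal E_1(\varepsilon+\lambda\tilde\varepsilon),\qquad
\mathcal E_1>0,\qquad\frac12\le\lambda\le2,
\label{eq:general}
\end{equation}
for every $K>0$ and every $\Gamma(z)>0$. No texture has been used. For example, if $\varepsilon=0$, as in the scenario of Ref.~\cite{GMP}, the sign of $\eta_B$ is that of $(1-2P_\tau)\varepsilon_\tau$ throughout the transition from one to two flavors.

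The effect of a different initial abundance can be bounded as well. The real and imaginary parts of $\rho$ evolve separately, and only the former contributes to the trace. For a real symmetric matrix written as in Eq.~(\ref{eq:G}),
\begin{equation}
{\rm Tr}(G\,\mathcal CG)=W(P_\tau k_\tau^2+P_\perp k_\perp^2)+2p\Gamma c^2,\qquad
\|G\|\le\sqrt{k_\tau^2+k_\perp^2}+|c|,
\end{equation}
where $\|G\|^2={\rm Tr}\,G^2$. The Cauchy--Schwarz inequality gives ${\rm Tr}(G\,\mathcal CG)\ge\Lambda\|G\|^2$, with
\begin{equation}
\frac1\Lambda=\frac1{W\min(P_\tau,P_\perp)}+\frac1{2p\Gamma}.
\end{equation}
Homogeneous solutions therefore decay in norm at least at the rate $\Lambda$. Changing $N(0)$ adds $[N(0)-1]De^{-\int_0^zD}$ to $S$. We have $\Lambda\le D/4$, so that $\int De^{-\int_0^z(D-\Lambda)}dz\le4/3$. We also have $|{\rm Tr}\,G|\le\sqrt2\|G\|$ and $\|{\rm Re}\,\hat\varepsilon\|^2\le4|{\rm Re}\,j|^2=\varepsilon_\tau^2/P_\tau+\varepsilon_\perp^2/P_\perp$. The final asymmetry thus differs from Eq.~(\ref{eq:general}) by at most
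\begin{equation}
2\,|N(0)-1|\left(\frac{\varepsilon_\tau^2}{P_\tau}+\frac{\varepsilon_\perp^2}{P_\perp}\right)^{1/2}\exp\left(-\int_0^{z_f}\Lambda\,dz\right).
\label{eq:initial}
\end{equation}

\section{Numerical Bounds}\label{sec:numbers}

We return to the textures, with $N(0)=1$. Equations (\ref{eq:J}), (\ref{eq:eps}) and (\ref{eq:tilde}) give $\varepsilon=-\xi_B\varepsilon_0\sin\psi$ and
\begin{equation}
\tilde\varepsilon=-\frac{\xi_B\varepsilon_0d_1}{1-d_1^2}\Big\{\left[hX+2(d_1-d)\right]\sin\psi+g\sin2\theta_{23}\sin\delta\Big\}.
\end{equation}
Equation (\ref{eq:general}) then becomes ${\rm Tr}\rho(z_f)=-\xi_B\varepsilon_0\,\mathcal E\,(\sin\psi+\chi\sin\delta)$, where
\begin{align}
\mathcal E&=\mathcal E_0+\mathcal E_1\left[1-\frac\lambda2+\frac{\lambda\mathcal D}{2(1-d_1^2)}\right],\qquad
\chi=\frac{\lambda\mathcal E_1}{\mathcal E}\,\frac{d_1\,g\sin2\theta_{23}}{1-d_1^2},\nonumber\\
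\mathcal D&=1-d_1^2+2d_1\left[hX+2(d_1-d)\right].
\end{align}
Since $\lambda\le2$, positivity of $\mathcal D$ and $g$ implies
\begin{equation}
\mathcal E>\mathcal E_0,\qquad{\rm sgn}\,\chi={\rm sgn}\,d_1,\qquad|\chi|\le\frac{2g|d_1|}{\mathcal D}.
\label{eq:chi}
\end{equation}
The last bound contains no kinetic quantity. It remains to evaluate closed formulas.

We take $M_2\ge100M_1$, so that $0<\zeta<0.007$, and
\begin{align}
0.287&\le s_{12}^2\le0.322,&0.0206&\le s_{13}^2\le0.0240,\nonumber\\
0.441&\le s_{23}^2\le0.581,&0.168&\le r\le0.177.
\label{eq:data}
\end{align}
These intervals contain the $3\sigma$ ranges of NuFIT 7.0 for the normal ordering (variant ATM-IC23) \cite{NuFIT}. Both phases are unrestricted. From the endpoints we obtain
\begin{gather}
0.208\le t\le0.2442,\qquad11.67\le q\le15.31,\qquad tq=s_{12}c_{12}c_{13}^2/s_{13}\le3.19,\nonumber\\
\sin2\vartheta\le0.461,\qquad|\cos2\theta_{23}|\le0.162,
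\end{gather}
and Eq.~(\ref{eq:gh}) gives
\begin{equation}
0<g<1.39,\qquad2.70\le h/t\le3.06.
\end{equation}
The assumption $p>0$ holds in both textures. For $a_1=0$, we have $|d|<0.63$. For $b_1=0$, we have $M_{ee}\neq0$, and $M_{e\tau}\neq0$ because the ratio of its two terms is $r\sqrt q\,|U_{\tau2}/U_{\tau3}|<0.70\times1.21<1$.

We bound $\mathcal D$ separately for the two textures.
\begin{enumerate}
\item For $a_1=0$, we use $d_1=d$ and $X=d\cot2\vartheta-\cos2\theta_{23}/\sin2\vartheta$. Then
\begin{align}
\mathcal D&=1+\left[\frac ht(1-t^2)-1\right]d^2-\frac ht(1+t^2)\,d\cos2\theta_{23}\nonumber\\
&\ge\left[2\sqrt{0.94\,h/t-1}-0.172\,h/t\right]|d|.
\end{align}
The last bracket increases with $h/t$ in the allowed range and exceeds $2.01$ at $h/t=2.70$.

\item For $b_1=0$, we write
\begin{equation}
\mathcal D=1+3d_1^2+d_1(2hX-4d)\ge\left(2\sqrt3-|2hX-4d|\right)|d_1|.
\end{equation}
By Eq.~(\ref{eq:dX}),
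\begin{equation}
|2hX-4d|\le\left|4-\frac ht(1-t^2)\right|\sin2\vartheta+|\cos2\theta_{23}|\sqrt{16+4h^2}<0.68+0.70,
\end{equation}
so the coefficient of $|d_1|$ exceeds $2.08$.
\end{enumerate}
In both cases $\mathcal D\ge2|d_1|$, and $\mathcal D=1$ if $d_1=0$. Equation (\ref{eq:chi}) therefore applies and gives $|\chi|\le g$. We have proved that\footnote{The overall sign is opposite to that of Ref.~\cite{Yasue}. By Eq.~(\ref{eq:L}), the matrix $(\sqrt{M_1}a,\sqrt{M_2}b)$ is proportional to $Y^*$. Using it in place of $vY$ in the decay asymmetry reverses the sign, which is equivalent to $(\delta,\phi)\to(-\delta,-\phi)$.}
\begin{equation}
\eta_B=-\xi_B\,c_B\,\mathcal E\,\frac{3M_1L}{16\pi v^2}\,
\frac{m_2m_3(m_3^2-m_2^2)s_{12}^2c_{13}^2}{a^\dagger a\,|M_{ee}|^2}\,
\sin^2\theta_{13}\left[\sin(2\delta-\phi)+\chi\sin\delta\right],
\label{eq:main}
\end{equation}
where, for all $\delta$, $\phi$ and $\Gamma>0$,
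\begin{equation}
\mathcal E>\mathcal E_0>0,\qquad{\rm sgn}\,\chi={\rm sgn}(2P_\tau-1),\qquad|\chi|<1.4.
\label{eq:mainbounds}
\end{equation}
The coefficients $\mathcal E$ and $\chi$ depend on $M_1$ and are CP-even functions of the phases. The consequences are as follows.
\begin{enumerate}
\item The phase factor of Eq.~(\ref{eq:old}) is exact, meaning $\chi=0$, if and only if $P_\tau=1/2$. For $a_1=0$ this condition is $|U_{\mu1}|=|U_{\tau1}|$, as in the models with $a\propto(0,1,1)^T$ of Ref.~\cite{CSD}. For $b_1=0$ it is $|M_{e\tau}|^2=|M_{ee}|^2+|M_{e\mu}|^2$. Otherwise, BAU does not vanish at $\sin(2\delta-\phi)=0$ unless $\sin\delta=0$.

\item If $|\sin(2\delta-\phi)|\ge1.4|\sin\delta|$, then ${\rm sgn}\,\eta_B=-\xi_B\,{\rm sgn}\sin(2\delta-\phi)$ at every decoherence rate.

\item The same conclusion holds if $d_1\sin\delta\,\sin(2\delta-\phi)>0$. In this case $|\eta_B|$ also exceeds its one-flavor value. The mass $M_1$ inferred from the one-flavor formula is then an upper bound on the mass that reproduces the observed BAU.

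\item Equation (\ref{eq:chi}) is sharper at given parameters. The best fit of Ref.~\cite{NuFIT} is $s_{12}^2=0.3039$, $s_{13}^2=0.0224$, $s_{23}^2=0.480$, $r=0.172$ and $\delta=207^\circ$. For $a_1=0$ and $\zeta\to0$, it gives $d=-0.348$, $\mathcal D=1.25$ and $g\le1.27$, so that $0<\chi\sin\delta<0.33$. A matter excess then requires $\sin(2\delta-\phi)<0$, and is guaranteed if $\sin(2\delta-\phi)\le-0.33$.

\item Suppose that the scaling relation (\ref{eq:phi}) holds. Since $0<\mu<1$, we have $|\phi|\le|\beta|$. Since $t_{12}t_{23}s_{13}<0.126$, we have $|\sin\beta|\le0.15|\sin\delta|$. For $\sin\delta\neq0$,
\begin{equation}
\frac{\sin(2\delta-\phi)}{\sin\delta}=2\cos\delta\cos\phi-\cos2\delta\,\frac{\sin\phi}{\sin\delta}.
\label{eq:ratio}
\end{equation}
If $|\cos\delta|\ge1/\sqrt2$, this has the sign of $\cos\delta$, and its modulus is at least $1.988|\cos\delta|-0.15\cos2\delta>1.4$. By item 2,
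\begin{equation}
{\rm sgn}\,\eta_B=-\xi_B\,{\rm sgn}\sin2\delta
\label{eq:sign}
\end{equation}
whenever $\delta$ is within $45^\circ$ of $0^\circ$ or $180^\circ$. For $a_1=0$, the range extends to $|\cos\delta|\ge0.38$. Indeed, $|\cot2\theta_{23}|\cot2\vartheta<0.38$, so that both $d$ and Eq.~(\ref{eq:ratio}) have the sign of $\cos\delta$, and item 3 applies.
\end{enumerate}

\section{Summary}\label{sec:summary}

We have shown that the two-flavor density matrix equation of leptogenesis is equivalent, for the total asymmetry, to the positive system (\ref{eq:system}). For a thermal initial abundance and arbitrary Yukawa couplings, the final $B-L$ asymmetry is $\mathcal E_0\varepsilon+\mathcal E_1(\varepsilon+\lambda\tilde\varepsilon)$ with $\mathcal E_1>0$ and $1/2\le\lambda\le2$. For the textures of generalized scaling, this leads to the following results.
\begin{enumerate}
\item The estimate (\ref{eq:old}) is replaced by the exact relation (\ref{eq:main}), whose phase factor is $\sin(2\delta-\phi)+\chi\sin\delta$. Its efficiency exceeds the one-flavor value, and $|\chi|<1.4$.
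\item The sign of $\chi$ is fixed by low-energy parameters through Eq.~(\ref{eq:d1}), and $\chi$ vanishes only at $P_\tau=1/2$.
\item With the scaling relation (\ref{eq:phi}) and $180^\circ<\delta\le225^\circ$, the $b_1=0$ texture yields matter and the $a_1=0$ texture yields antimatter, whatever the decoherence rate. This interval contains the present best-fit values \cite{NuFIT,Valencia}, although $\delta<180^\circ$ is still allowed.
\end{enumerate}

These statements are exact for Eq.~(\ref{eq:DME}). That equation omits spectator processes, scatterings, thermal corrections and renormalization effects. We have also omitted any asymmetry from $N_2$, which can matter if $N_2$ is produced \cite{ADJK}, and muon decoherence in the $b_1=0$ texture. For a vanishing initial abundance, Eq.~(\ref{eq:exact}) remains exact, but the sign rules are established only up to the error (\ref{eq:initial}). The sign changes found in Ref.~\cite{GMP} show that some restriction of this kind on Eq.~(\ref{eq:general}) is necessary. We do not claim that the constants 2 and 1.4 are optimal.

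\end{document}
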